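\documentclass{amsart}
\title{Non-reflection of the Lindel\"of property in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frb}{\mathfrak{b}}

\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC an uncountable regular Lindel\"of space that has no Lindel\"of subspace of size $\aleph_1$, answering a question of Hajnal and Juh\'asz. The example is a $P$-space, and it has size $\aleph_2$ if GCH holds or if $\omega_2$ is generically measurable by countably closed forcing.
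\end{abstract}

\section{Introduction}
In \cite{HJ}, Hajnal and Juh\'asz proved from the Continuum Hypothesis that every uncountable compact Hausdorff space has a Lindel\"of subspace of size $\aleph_1$, and they asked whether Lindel\"of spaces behave in the same way. The question appears in two forms in the literature: for all uncountable Hausdorff Lindel\"of spaces \cite[\S5]{scheepers}, and for those of size $\aleph_2$ \cite[\S6]{tall}. It has been a natural target for generic large cardinals, which reflect many other properties down to $\aleph_1$, and several partial positive answers have been obtained from them \cite{BT,ST,scheepers}.

A \emph{$P$-space} is a space in which every $G_\delta$ set is open. Let $\frb(\omega_1)$ be the least size of a family of clubs in $\omega_1$ such that no uncountable set is contained, modulo a countable set, in each member of the family. This is a standard reformulation of the bounding number at $\omega_1$ studied in \cite{CS}, and it satisfies $\aleph_2 \leq \frb(\omega_1) \leq 2^{\aleph_1}$. Our main result, which uses no hypotheses beyond ZFC, is that the first form of the question has a negative answer.

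\begin{theorem}
\label{main}
There is a zero-dimensional Hausdorff Lindel\"of $P$-space of size $\frb(\omega_1)$ in which every Lindel\"of subspace of size less than $\frb(\omega_1)$ is countable.
\end{theorem}

In particular, the space is regular and has no Lindel\"of subspace of size $\aleph_1$. When $2^{\aleph_1} = \aleph_2$, it is a counterexample to the second form of the question as well.

The earlier work is as follows. Baumgartner and Tall \cite{BT} found ZFC counterexamples among $T_1$ spaces. The closest result to ours is due to Koszmider and Tall \cite{KT}, who used countably closed forcing to build a model of GCH containing a regular Lindel\"of $P$-space of size $\aleph_2$ with no Lindel\"of subspace of size $\aleph_1$. They also showed that it is consistent with CH and $2^{\aleph_1} > \aleph_2$ that no such $P$-space of size $\aleph_2$ exists. Whether the latter can happen under GCH is posed as an open problem in \cite[\S6]{tall}. Theorem \ref{main} shows that it cannot. The theorem of Koszmider and Tall also shows that $\frb(\omega_1)$ cannot simply be replaced by $\aleph_2$ in our statement.

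Our construction has a parallel in work of Eskew \cite{eskew}. He uses the approximation property of Hamkins \cite{hamkins} to produce a large family of sets that is sealed, in the sense that when a generic embedding stretches the family, the supposedly new members turn out to be old. We build in ZFC a family that is sealed in a similar sense against all elementary embeddings, and this is the source of the Lindel\"of property. No approximation theorem for forcing is quoted in the construction, since the sealing comes from a descent of ordinals. Eskew's argument is adapted in \S\ref{size} to compute the size of the space under additional hypotheses. A main ingredient of the construction is an unbounded tower of clubs, which we use to split subsets of $\omega_1$ in a way related to the proof by Raghavan and Shelah \cite{RS} that $\mathfrak{s}(\kappa) \leq \frb(\kappa)$ for regular uncountable $\kappa$.

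Theorem \ref{main} is proved in \S\ref{construction}. In \S\ref{size}, we turn to spaces of size exactly $\aleph_2$, and show that the generic embeddings behind the positive results of \cite{ST,scheepers} themselves yield a counterexample of that size. Only basic facts about clubs, elementary submodels and forcing are needed.

\section{Towers of clubs and approximation}
\label{construction}

Put $\lambda = \frb(\omega_1)$. We first fix a sequence $\la C_\beta : \beta<\lambda \ra$ of clubs in $\omega_1$, all containing $0$, such that:
\begin{enumerate}[(T1)]
\item If $\beta<\gamma<\lambda$, then $C_\gamma \setminus C_\beta$ is countable.
\item If $A \subseteq \omega_1$ is uncountable, then $A \setminus C_\gamma$ is uncountable for all sufficiently large $\gamma<\lambda$.
\end{enumerate}
To get one, let $\{ C'_\beta : \beta<\lambda \}$ witness the value of $\frb(\omega_1)$. At stage $\beta$, the minimality of $\lambda$ gives an uncountable set that is contained modulo countable in $C'_\beta$ and in every $C_\alpha$ with $\alpha<\beta$. Let $C_\beta$ be its closure together with $0$. Every cofinal subsequence also witnesses the value of $\frb(\omega_1)$, so $\lambda$ is regular. Let $S = \{ \delta<\lambda : \cf(\delta) = \omega_1 \}$, and for each $\delta \in S$ fix an increasing cofinal map $c_\delta : \omega_1 \to \delta$.

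Next we describe the points of the space. Let $T_0$ contain only the empty function. Let $T_{n+1}$ be the set of functions $x$ from a finite subset of $\lambda \setminus \{0\}$ into $T_n$ such that $x(\gamma)$ is the empty function whenever $\gamma \in \dom(x) \setminus S$. The sets $T_n$ are increasing. We call the members of $T = \bigcup_n T_n$ \emph{trees}. Let $X$ be the disjoint union of $\omega_1$ and $T$, so that the ordinal $0$ is distinguished from the empty function. Then $|X| = \lambda$. We will use a well-founded relation $\lhd$ on $X$, in which the ordinals have their usual order, each ordinal precedes each tree, and the members of $T_n$ precede the members of $T \setminus T_n$.

For $\beta<\lambda$ and $y \in X$, define
\[
d_\beta(y) =
\begin{cases}
\max(C_\beta \cap (y+1)) & \text{if } y \in \omega_1, \\
|\dom(y) \setminus (\beta+1)| & \text{if } y \in T.
\end{cases}
\]
For $\beta<\gamma<\lambda$, let $D_{\beta,\gamma} = \{ y \in X : d_\beta(y) \neq d_\gamma(y) \}$. Thus a tree belongs to $D_{\beta,\gamma}$ exactly when its domain meets the interval $(\beta,\gamma]$. One may think of the domain of a tree as a formal list of the stages at which the value $d_\beta(\xi)$ drops, for a large countable ordinal $\xi$.

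Suppose $\beta<\delta$ and $\delta \in S$. For $y \in X$, let $i_{\beta,\delta}(y)$ be the least $i<\omega_1$ such that $c_\delta(i)>\beta$ and $y \in D_{\beta,c_\delta(i)}$, and let it be $\omega_1$ if there is no such $i$. Define $F_{\beta,\delta} : X \to X$ by
\[
F_{\beta,\delta}(y) =
\begin{cases}
0 & \text{if } y \notin D_{\beta,\delta}, \\
\min \{ i_{\beta,\delta}(y), d_\delta(y) \} & \text{if } y \in D_{\beta,\delta} \cap \omega_1, \\
i_{\beta,\delta}(y) & \text{if } y \in D_{\beta,\delta} \cap T \text{ and } i_{\beta,\delta}(y)<\omega_1, \\
y(\delta) & \text{if } y \in D_{\beta,\delta} \cap T \text{ and } i_{\beta,\delta}(y) = \omega_1.
\end{cases}
\]
For a tree $x$, the last case occurs exactly when $\dom(x) \cap (\beta,\delta] = \{\delta\}$, so the definition makes sense. The third case occurs exactly when $\dom(x)$ meets $(\beta,\delta)$, and then $F_{\beta,\delta}(x)$ is the least $i$ such that $c_\delta(i) \geq \min(\dom(x) \setminus (\beta+1))$. For a finite $a \subseteq \lambda$ and $\gamma>0$, put $p(a,\gamma) = \max((a \cap \gamma) \cup \{0\})$. For every tree $x$ we then have
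\begin{equation}
\label{read}
F_{\beta,\delta}(x) = x(\delta) \quad \text{whenever } \delta \in \dom(x) \cap S \text{ and } p(\dom(x),\delta) \leq \beta<\delta.
\end{equation}

Let $\calB$ be the smallest family of subsets of $X$ that contains $\{\xi\}$ for every $\xi<\omega_1$, contains every $D_{\beta,\gamma}$, and is closed under taking preimages by the maps $F_{\beta,\delta}$. For $\calF \subseteq \calB$, write $x \equiv_\calF y$ when $x$ and $y$ belong to the same members of $\calF$. We give $X$ the topology that has as a base the $\equiv_\calF$-classes, for countable $\calF \subseteq \calB$. These classes are clopen, as are the members of $\calB$, and $X$ is a $P$-space. Each ordinal is an isolated point, and each $F_{\beta,\delta}$ is continuous.

\begin{lemma}
\label{hausdorff}
$X$ is Hausdorff.
\end{lemma}

\begin{proof}
We show that $\calB$ separates points. The singletons separate each ordinal from all other points. For distinct $x,x' \in T_n$, we use induction on $n$. Put $a = \dom(x) \cup \dom(x')$. If some $\gamma$ lies in just one of the two domains, then $D_{p(a,\gamma),\gamma}$ contains just one of $x,x'$. Otherwise, there is $\delta \in a \cap S$ such that $x(\delta) \neq x'(\delta)$. These two trees are separated by some $B \in \calB$, and by (\ref{read}), the preimage of $B$ under $F_{p(a,\delta),\delta}$ separates $x$ from $x'$.
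\end{proof}

The next lemma is the sense in which $X$ is sealed. Fix a regular $\theta \gg \lambda$.

\begin{lemma}
\label{sealed}
Suppose $N \prec H_\theta$ contains $\la C_\beta : \beta<\lambda \ra$ and $\la c_\delta : \delta \in S \ra$. Then for every $y \in X$, there is $x \in X \cap N$ such that $x \equiv_{\calB \cap N} y$.
\end{lemma}

\begin{proof}
All the objects defined above belong to $N$. Let $\epsilon$ be the ordinal $N \cap \omega_1$, and write $\equiv$ for $\equiv_{\calB \cap N}$. We proceed by induction on $y$ along $\lhd$. If $y$ is an ordinal below $\epsilon$, we take $x = y$. So assume that $y$ is either a tree or an ordinal in $[\epsilon,\omega_1)$.

\begin{claim}
\label{monotone}
The map $\beta \mapsto d_\beta(y)$ is nonincreasing on $N \cap \lambda$. If $y$ is an ordinal, then all its values on $N \cap \lambda$ are at least $\epsilon$.
\end{claim}
\begin{proof}
This is clear for trees. Suppose $y$ is an ordinal, so that $\epsilon \leq y<\omega_1$. For $\gamma \in N \cap \lambda$, the club $C_\gamma$ is unbounded in $\epsilon$ and therefore contains $\epsilon$, so $d_\gamma(y) \geq \epsilon$. If also $\beta \in N \cap \gamma$, then $C_\gamma \setminus C_\beta \subseteq \epsilon$ by (T1) and elementarity. Hence $d_\gamma(y) \in C_\beta$, and it follows that $d_\gamma(y) \leq d_\beta(y)$.
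\end{proof}

Let $a$ be the set of all nonzero $\gamma \in N \cap \lambda$ such that $d_\gamma(y)<d_\beta(y)$ for every $\beta \in N \cap \gamma$. The ordinals $d_\gamma(y)$ strictly decrease as $\gamma$ runs through $a$, so $a$ is finite and $a \in N$. For $\beta<\gamma$ in $N \cap \lambda$,
\begin{equation}
\label{drops}
y \in D_{\beta,\gamma} \quad\text{if and only if}\quad a \cap (\beta,\gamma] \neq \emptyset.
\end{equation}
The implication from right to left follows from Claim \ref{monotone}. For the other direction, the least $\gamma' \in N \cap (\beta,\gamma]$ with $d_{\gamma'}(y)<d_\beta(y)$ is a member of $a$.

For $\delta \in a \cap S$, let $\delta^- = p(a,\delta)$ and $z_\delta = F_{\delta^-,\delta}(y)$.

\begin{claim}
\label{descent}
Let $\delta \in a \cap S$. Then $F_{\beta,\delta}(y) = z_\delta$ for all $\beta \in N \cap [\delta^-,\delta)$. Furthermore, $z_\delta \lhd y$, and $z_\delta$ is not an ordinal below $\epsilon$.
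\end{claim}
\begin{proof}
Let $\beta \in N \cap [\delta^-,\delta)$. By (\ref{drops}), we have $y \in D_{\beta,\delta}$ and $d_\beta(y) = d_{\delta^-}(y)$. If $i<\epsilon$ and $c_\delta(i)>\beta$, then $c_\delta(i) \in N$, and (\ref{drops}) gives $y \notin D_{\beta,c_\delta(i)}$. If $\epsilon \leq i<\omega_1$, then $c_\delta(i)>\beta$ by elementarity. Therefore $i_{\beta,\delta}(y)$ is the least $i \in [\epsilon,\omega_1)$ such that $d_{c_\delta(i)}(y) \neq d_{\delta^-}(y)$, or $\omega_1$ if there is none. This value does not depend on $\beta$, so neither does $F_{\beta,\delta}(y)$.

If $y$ is an ordinal, then Claim \ref{monotone} now yields
\[
\epsilon \leq z_\delta \leq d_\delta(y) < d_{\delta^-}(y) \leq y.
\]
If $y$ is a tree, then $z_\delta$ is either an ordinal in $[\epsilon,\omega_1)$ or the tree $y(\delta)$. In each case $z_\delta \lhd y$.
\end{proof}

By the induction hypothesis, for each $\delta \in a \cap S$ there is $x_\delta \in X \cap N$ such that $x_\delta \equiv z_\delta$. It must be a tree, since otherwise $\{x_\delta\} \in \calB \cap N$, and $z_\delta = x_\delta$ would be an ordinal below $\epsilon$. Let $x$ be the tree with domain $a$ such that $x(\delta) = x_\delta$ for $\delta \in a \cap S$. It is built from finitely many members of $N$, so $x \in N$.

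To see that $x \equiv y$, let $B \in \calB \cap N$. By elementarity, $B$ has one of the forms $\{\xi\}$, $D_{\beta,\gamma}$, or $F_{\beta,\delta}^{-1}[B']$ with $B' \in \calB$, where all parameters are in $N$. In the first case $\xi<\epsilon$, so neither $x$ nor $y$ is in $B$. The second case is handled by (\ref{drops}). In the third case, it suffices to show that $F_{\beta,\delta}(x) \equiv F_{\beta,\delta}(y)$. There are three possibilities.
\begin{enumerate}[(i)]
\item The set $a$ misses $(\beta,\delta]$. Then both values are $0$, by (\ref{drops}).
\item The set $a$ meets $(\beta,\delta)$. Then $F_{\beta,\delta}(x)$ is the ordinal $i = i_{\beta,\delta}(x)$, which is below $\epsilon$ because $x \in N$. For each $i' \leq i$ we have $c_\delta(i') \in N$, so (\ref{drops}) shows that $i_{\beta,\delta}(y) = i$ and $y \in D_{\beta,\delta}$. If $y$ is an ordinal, then $d_\delta(y) \geq \epsilon > i$. Thus $F_{\beta,\delta}(y) = i$ whether $y$ is an ordinal or a tree.
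\item We have $a \cap (\beta,\delta] = \{\delta\}$. Then $F_{\beta,\delta}(x) = x_\delta$ by (\ref{read}), and $F_{\beta,\delta}(y) = z_\delta$ by Claim \ref{descent}. These were chosen to be equivalent. \qedhere
\end{enumerate}
\end{proof}

It remains to analyze the small subspaces. This is where (T2) is used.

\begin{lemma}
\label{small}
If $Z \subseteq X$ is Lindel\"of and $|Z|<\lambda$, then $Z$ is countable.
\end{lemma}

\begin{proof}
Call a set \emph{small} if it is a Lindel\"of subspace of $X$ of size less than $\lambda$. By continuity, the image of a small set under any $F_{\beta,\delta}$ is small.

\begin{claim}
\label{ordinals}
If $Z$ is small, then $Z \cap \omega_1$ is countable.
\end{claim}
\begin{proof}
Since $\lambda$ is regular, there is $\beta<\lambda$ such that $\dom(x) \subseteq \beta$ for every tree $x \in Z$. Suppose $Z \cap \omega_1$ is uncountable. Then $A = \{ d_\beta(\xi) : \xi \in Z \cap \omega_1 \}$ is unbounded in $\omega_1$. By (T2), there is $\gamma>\beta$ such that $A \setminus C_\gamma$ is uncountable. If $d_\beta(\xi) \notin C_\gamma$, then $\xi \in D_{\beta,\gamma}$. Thus $Z \cap D_{\beta,\gamma}$ is uncountable. It is closed in $Z$, and by the choice of $\beta$ it contains no trees, so all its points are isolated. This is impossible in a Lindel\"of space.
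\end{proof}

\begin{claim}
\label{domains}
If $Z$ is small, then $E_Z = \bigcup \{ \dom(x) : x \in Z \cap T \}$ is countable.
\end{claim}
\begin{proof}
Suppose not, and let $\delta$ be the supremum of the first $\omega_1$ elements of $E_Z$. Then $\delta \in S$. The family $\{ \dom(x) \cap \delta : x \in Z \cap T \}$ is uncountable, so it contains an uncountable $\Delta$-system, say with root $r$. Let $\beta = p(r,\delta)$.

Let $i<\omega_1$. Only countably many members of $E_Z$ are at most $\max\{\beta,c_\delta(i)\}$. Hence there is a tree $x \in Z$ such that $(\dom(x) \cap \delta) \setminus r$ is nonempty and lies above $\max\{\beta,c_\delta(i)\}$. For this $x$, the value $F_{\beta,\delta}(x)$ is an ordinal greater than $i$. It follows that the small set $F_{\beta,\delta}[Z]$ contains uncountably many ordinals, contradicting Claim \ref{ordinals}.
\end{proof}

We finish by proving, by induction on $n$, that $Z \cap T_n$ is countable for every small $Z$. This is trivial for $n = 0$. Assume it holds for $n$, and let $Z$ be small. Let $R$ be the union of $T_0$ and the sets $F_{\beta,\delta}[Z] \cap T_n$, taken over $\delta \in E_Z \cap S$ and $\beta \in (E_Z \cap \delta) \cup \{0\}$. By Claim \ref{domains} and the induction hypothesis, $R$ is countable. By (\ref{read}), every member of $Z \cap T_{n+1}$ is a finite partial function from $E_Z$ to $R$, and there are only countably many of these. Together with Claim \ref{ordinals}, this shows that every small set is countable.
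\end{proof}

We can now finish the proof of Theorem \ref{main}. In view of Lemmas \ref{hausdorff} and \ref{small}, we only need to check that $X$ is Lindel\"of, which is a standard use of an elementary submodel (see \cite{dow}). Let $\calU$ be an open cover of $X$. For each $x \in X$, choose a countable $\calF_x \subseteq \calB$ and a set $U_x \in \calU$ that includes the $\equiv_{\calF_x}$-class of $x$. Let $N$ be a countable model as in Lemma \ref{sealed} that also contains $\la \calF_x : x \in X \ra$. Given $y \in X$, the lemma provides $x \in X \cap N$ with $x \equiv_{\calB \cap N} y$. Since $\calF_x$ is a countable member of $N$, it is a subset of $N$. Hence $x \equiv_{\calF_x} y$, and so $y \in U_x$. Therefore $\{ U_x : x \in X \cap N \}$ is a countable subcover of $\calU$.

\begin{remark}
The proof of Lemma \ref{sealed} does not require $N$ to be countable, or even to lie in $V$. Suppose $j : V \to M \subseteq V[G]$ is a generic elementary embedding with $M$ transitive. Applying the proof to $j(X)$ with $N = j[H_\theta]$, we find that for each $y \in j(X)$, the set $\{ B \in \calB : y \in j(B) \}$ is already realized by a point of $X$, and in particular belongs to $V$. This is the counterpart of the last step in the proof of the main lemma of \cite{eskew}.
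\end{remark}

\section{On counterexamples of size $\aleph_2$}
\label{size}

We do not know whether ZFC proves that there is a Hausdorff counterexample of size exactly $\aleph_2$. By \cite{KT}, such a proof could not always produce a $P$-space. Theorem \ref{main} shows that a model without such a counterexample must satisfy $\frb(\omega_1)>\aleph_2$. Thus GCH fails in it, and so does any other hypothesis that implies $2^{\aleph_1} = \aleph_2$.

The positive results point in a different direction. Scheepers and Tall \cite{ST} showed that after a supercompact cardinal is Levy-collapsed to $\omega_2$, every Rothberger space of size $\aleph_2$ and character at most $\aleph_1$ has a Rothberger subspace of size $\aleph_1$. Scheepers \cite{scheepers} reduced the assumption to a measurable cardinal. In these models $\omega_2$ is \emph{$\bbQ$-generically measurable} for a countably closed $\bbQ$, meaning that $\bbQ$ forces an elementary embedding from $V$ into a transitive class with critical point $\omega_2^V$. Lindel\"of $P$-spaces are Rothberger \cite{ST}. The following corollary therefore shows that the restriction on character cannot be removed in any model with such an embedding, whatever the value of $2^{\aleph_1}$.

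\begin{corollary}
Suppose that one of the following holds:
\begin{enumerate}
\item\label{gch} $2^{\aleph_1} = \aleph_2$.
\item\label{kurepa} CH holds and there are no Kurepa trees.
\item\label{genmeas} $\omega_2$ is $\bbQ$-generically measurable for a countably closed $\bbQ$.
\end{enumerate}
Then there is a zero-dimensional Hausdorff Lindel\"of $P$-space of size $\aleph_2$ with no Lindel\"of subspace of size $\aleph_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, it is enough to show that $\frb(\omega_1) = \aleph_2$. This is immediate under (\ref{gch}). For the other cases we follow the argument of \cite{eskew}, with Silver's lemma on branches in place of the approximation theorem used there. We claim no novelty for this computation.

Put $\kappa = \omega_2$. Under (\ref{genmeas}), let $G \subseteq \bbQ$ be generic, and let $j : V \to M \subseteq V[G]$ have critical point $\kappa$. First note that CH holds in $V$. Otherwise, let $\vec r$ be an injective $\kappa$-sequence of reals. The real $j(\vec r)(\kappa)$ lies in $V$ and is fixed by $j$, so by elementarity it already occurs in $\vec r$. This contradicts the injectivity of $j(\vec r)$.

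We may thus assume CH in both cases. Let $\la s_i : i<\omega_1 \ra$ enumerate the countable subsets of $\omega_1$, and suppose toward a contradiction that $\frb(\omega_1)>\aleph_2$. For each $\alpha<\kappa$, let $W_\alpha \subseteq \omega_1$ code a well-ordering of $\omega_1$ of type $\omega_1+\alpha$. Let $E_\alpha$ be the club of all $\eta<\omega_1$ such that $W_\alpha \cap \xi \in \{ s_i : i<\eta \}$ for every $\xi<\eta$. Some uncountable $E \subseteq \omega_1$ is contained modulo countable in every $E_\alpha$. After removing an initial segment from $E$, we may assume that $E \subseteq E_\alpha$ for $\kappa$ many $\alpha$. For $\xi<\omega_1$, let $\calF_\xi = \{ s_i : i<\min(E \setminus (\xi+1)) \}$, and let
\[
\calA = \{ W \subseteq \omega_1 : W \cap \xi \in \calF_\xi \text{ for all } \xi<\omega_1 \}.
\]
Each $\calF_\xi$ is countable, so $\calA$ is the set of cofinal branches of a tree of height $\omega_1$ with countable levels. It contains $W_\alpha$ whenever $E \subseteq E_\alpha$, so it has size at least $\aleph_2$. This contradicts (\ref{kurepa}).

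Under (\ref{genmeas}), choose a sequence $\vec Y = \la Y_\alpha : \alpha<\kappa \ra$ of members of $\calA$ such that $Y_\alpha$ codes a well-ordering of $\omega_1$ of type at least $\alpha$. Let $Y = j(\vec Y)(\kappa)$. Since $j$ fixes $\omega_1$ and each $\calF_\xi$, we have $Y \cap \xi \in \calF_\xi$ for all $\xi<\omega_1$. Silver's lemma \cite{silver} states that countably closed forcing adds no cofinal branch to a tree of height $\omega_1$ with countable levels, so $Y \in V$. This is absurd, as $Y$ codes a well-ordering of $\omega_1$ of type at least $\omega_2^V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT}
J.~E. Baumgartner and F.~D. Tall, \emph{Reflecting Lindel\"ofness}, Topology Appl. \textbf{122} (2002), 35--49.

\bibitem{CS}
J.~Cummings and S.~Shelah, \emph{Cardinal invariants above the continuum}, Ann. Pure Appl. Logic \textbf{75} (1995), 251--268.

\bibitem{dow}
A.~Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. \textbf{13} (1988), 17--72.

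\bibitem{eskew}
M.~Eskew, \emph{Incompatibility of generic hugeness principles}, arXiv preprint, 2021.

\bibitem{HJ}
A.~Hajnal and I.~Juh\'asz, \emph{Remarks on the cardinality of compact spaces and their Lindel\"of subspaces}, Proc. Amer. Math. Soc. \textbf{59} (1976), 146--148.

\bibitem{hamkins}
J.~D. Hamkins, \emph{Extensions with the approximation and cover properties have no new large cardinals}, Fund. Math. \textbf{180} (2003), 257--277.

\bibitem{KT}
P.~Koszmider and F.~D. Tall, \emph{A Lindel\"of space with no Lindel\"of subspace of size $\aleph_1$}, Proc. Amer. Math. Soc. \textbf{130} (2002), 2777--2787.

\bibitem{RS}
D.~Raghavan and S.~Shelah, \emph{Two inequalities between cardinal invariants}, Fund. Math. \textbf{237} (2017), 187--200.

\bibitem{scheepers}
M.~Scheepers, \emph{Measurable cardinals and the cardinality of Lindel\"of spaces}, Topology Appl. \textbf{157} (2010), 1651--1657.

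\bibitem{ST}
M.~Scheepers and F.~D. Tall, \emph{Lindel\"of indestructibility, topological games and selection principles}, Fund. Math. \textbf{210} (2010), 1--46.

\bibitem{silver}
J.~Silver, \emph{The independence of Kurepa's conjecture and two-cardinal conjectures in model theory}, Axiomatic Set Theory, Proc. Sympos. Pure Math., vol.~13, Part~I, Amer. Math. Soc., 1971, pp.~383--390.

\bibitem{tall}
F.~D. Tall, \emph{Set-theoretic problems concerning Lindel\"of spaces}, arXiv:1104.2796, 2011.

\end{thebibliography}
\end{document}
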